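\documentclass[11pt, a4paper, reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{mathpazo}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sbb}{\mathbb{S}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cat}{\mathcal{C}_n}
\newcommand{\vol}{\operatorname{vol}}

\title[Steklov Maximality of the Critical $n$-Catenoid]{An Elementary Proof of the Steklov Maximality of the Critical \texorpdfstring{$n$}{n}-Catenoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
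Noutchegueme recently proved that, for $n\ge3$, the critical $n$-catenoid is the unique maximizer of the normalized first nonzero Steklov eigenvalue among rotationally symmetric metrics and boundary weights on the $n$-dimensional cylinder. We give a short, self-contained proof. In a harmonic coordinate, the arithmetic--geometric mean inequality applied to a Riccati equation yields a sharp lower bound for the volume. Existence, uniqueness and the value of the maximum all follow from this bound, with no compactness or regularity theory.
\end{abstract}

\maketitle

\section{Introduction}

Consider a compact connected Riemannian manifold $(\Omega,g)$ of dimension $n$ whose boundary carries a smooth weight $\rho>0$. Its Steklov eigenvalues $0=\sigma_0<\sigma_1\le\sigma_2\le\cdots$ are the numbers $\sigma$ for which
\[
\begin{cases}
\Delta_g u=0 & \text{in }\Omega,\\
\partial_\nu u=\sigma\rho u & \text{on }\partial\Omega
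\end{cases}
\]
has a nonzero solution. Following Karpukhin and M\'etras \cite{KM}, we set
\[
\bar\sigma_1(\Omega,g,\rho)=\sigma_1(\Omega,g,\rho)\left(\int_{\partial\Omega}\rho\,d\mathcal H_g\right)\vol(\Omega,g)^{\frac{2-n}{n}}.
\]
Multiplying $g$ or $\rho$ by a positive constant does not change this quantity.

For $n=2$, Fraser and Schoen \cite[Section 3]{FS11} showed that the critical catenoid is optimal among rotationally symmetric annuli, and Fan, Tam and Yu \cite{FTY} treated the higher eigenvalues. These arguments rest on explicit formulas for the spectrum, which are available because the Dirichlet energy of a surface is conformally invariant.

For $n\ge3$, the spectrum depends on the whole warping function. The corresponding theorem was proved by Noutchegueme \cite{Nou}, by an indirect method. He obtains maximizers in suitable conformal classes from Ekeland's principle, Clarke's subdifferential calculus and a regularity analysis of equivariant $n$-harmonic maps. He then excludes degeneration of the conformal class by a comparison with the Euclidean ball. Finally, he identifies the maximizer through its criticality conditions and the classification of rotational minimal hypersurfaces.

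\subsection{Formulation of the Problem and Main Result}

From now on, $n\ge3$ and $\Omega=[-1,1]\times\Sbb^{n-1}$, with $O(n)$ acting on the second factor. The critical $n$-catenoid $\Cat$ is an $O(n)$-invariant free boundary minimal hypersurface in $\B^{n+1}$, diffeomorphic to $\Omega$ (see \cite{SSTZ} and Section \ref{sec:catenoid}). We write $\bar\sigma_1(\Cat)$ for the value of $\bar\sigma_1$ at its induced metric with constant weight. Our purpose is to prove the main theorem of \cite{Nou} directly.

\begin{theorem}[Main Theorem]\label{thm:main}
Every smooth $O(n)$-invariant metric $g$ and weight $\rho$ on $\Omega$ satisfy
\[
\bar\sigma_1(\Omega,g,\rho)\le\bar\sigma_1(\Cat).
\]
Equality holds if and only if $\rho$ is constant and $(\Omega,g)$ is isometric to $\Cat$ up to scaling. In particular, the supremum of $\bar\sigma_1$ over invariant pairs is finite and is attained by a smooth pair, which is unique up to scaling and diffeomorphism.
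\end{theorem}

The idea is to replace the conformal coordinate by a harmonic one. The metric then enters the eigenvalue problem only through the length of an interval and a potential on it, and the volume is the integral of a power of that potential. A pointwise inequality, which is an identity on the catenoid, bounds the volume element from below in terms of an exact derivative. Integrating it gives a volume bound that involves only the two boundary masses, and a convexity argument shows that equal masses are best.

Several ingredients have precedents. The splitting into a longitudinal and a transverse branch is that of \cite{FS11,Nou}, and treating the ratio of the boundary masses last follows \cite{FS11}. The value of $\bar\sigma_1(\Cat)$ was computed in \cite{Nou}. The Riccati substitution is classical. Benguria and Loss \cite{BL} use it to evaluate integrals of a potential in a proof of sharp Lieb--Thirring inequalities, and it is applied to Steklov eigenvalues of warped products in \cite{LXZ}, for instance. Optimizing a lowest eigenvalue under an $L^p$ constraint on the potential goes back to Keller \cite{Kel}; see also \cite{Egn}. We use no result from these papers. The existence theorem of \cite{Nou} in a fixed conformal class is a separate statement, which we neither need nor reprove.

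\subsection{Plan of the Paper}

Section \ref{sec:prelim} translates a lower bound on $\sigma_1$ into two one-dimensional conditions. Section \ref{sec:catenoid} constructs $\Cat$ and computes its eigenvalue and volume. Section \ref{sec:volume} proves the volume bound, and Section \ref{sec:max} deduces Theorem \ref{thm:main}. Throughout,
\[
\omega=\vol(\Sbb^{n-1}),\qquad p=\frac{n-1}{n-2}\in(1,2],\qquad q=\frac{n}{n-2}=2p-1.
\]

\section{Geometric Preliminaries \& Reduction to a Riccati Equation}\label{sec:prelim}

\subsection{The Harmonic Coordinate}

The stabilizer of $\xi\in\Sbb^{n-1}$ acts irreducibly on $T_\xi\Sbb^{n-1}$ and fixes no nonzero tangent vector. An invariant metric therefore has the form $A(s)^2ds^2+r(s)^2g_{\Sbb^{n-1}}$ with $A,r>0$ smooth. In the coordinate $z$ defined by $dz=A\,r^{1-n}ds$, it becomes
\begin{equation}\label{eq:metric}
g=r(z)^{2n-2}dz^2+r(z)^2g_{\Sbb^{n-1}},\qquad z\in[z_-,z_+].
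\end{equation}
An invariant weight takes constant values $\rho_\pm$ on the spheres $\{z=z_\pm\}$. Put
\[
\ell=z_+-z_-,\qquad V=\int_{z_-}^{z_+}r^{2n-2}\,dz,\qquad m_\pm=\rho_\pm\, r(z_\pm)^{n-1},\qquad \mu_\pm=\sigma_1m_\pm.
\]
The volume of $\Omega$ is $\omega V$, so
\begin{equation}\label{eq:functional}
\bar\sigma_1(\Omega,g,\rho)=\omega^{2/n}\,(\mu_++\mu_-)\,V^{-1/q}.
\end{equation}
Replacing $g$ by $\lambda^2g$ multiplies $\mu_\pm$ by $\lambda^{n-2}$ and $V$ by $\lambda^n$.

The Dirichlet energy and the weighted boundary norm are
\[
E(u)=\int_{z_-}^{z_+}\!\!\int_{\Sbb^{n-1}}\bigl(u_z^2+r^{2n-4}|\nabla_\xi u|^2\bigr)\,d\xi\,dz,\qquad
B(u)=\sum_\pm m_\pm\int_{\Sbb^{n-1}}u(z_\pm,\xi)^2\,d\xi.
\]
By the Rayleigh principle, $\sigma_1\ge\sigma$ if and only if $E(u)\ge\sigma B(u)$ for all smooth $u$ with $\sum_\pm m_\pm\int u(z_\pm,\xi)\,d\xi=0$.

\subsection{A Criterion for Lower Bounds on the First Eigenvalue}

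\begin{lemma}\label{lem:criterion}
Let $\sigma>0$. Then $\sigma_1\ge\sigma$ if and only if both of the following hold:
\begin{itemize}
\item[(i)] $\sigma\ell\le m_+^{-1}+m_-^{-1}$;
\item[(ii)] the Riccati equation
\begin{equation}\label{eq:riccati}
w'+w^2=(n-1)\,r^{2n-4}
\end{equation}
has a smooth solution on $[z_-,z_+]$ with $w(z_-)\le-\sigma m_-$ and $w(z_+)\ge\sigma m_+$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $u=b(z)+v$, where $v$ has mean zero on each sphere $\{z\}\times\Sbb^{n-1}$. This decomposition is orthogonal for both $E$ and $B$, and the constraint involves only $b$. We may therefore examine the inequality $E\ge\sigma B$ for $b$ and for $v$ separately.

\emph{The longitudinal part.} The constraint says that $b(z_\pm)=\pm c/m_\pm$ for some $c\in\R$. With $S=m_+^{-1}+m_-^{-1}$, we have $B(b)=\omega c^2S$. By Cauchy--Schwarz, $E(b)\ge\omega c^2S^2/\ell$, with equality for affine $b$. So the inequality holds for all such $b$ exactly when (i) holds.

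\emph{The transverse part.} Put $W=(n-1)r^{2n-4}$. If (ii) holds, the Poincar\'e inequality on $\Sbb^{n-1}$, whose first nonzero eigenvalue is $n-1$, gives
\[
E(v)\ge\iint\bigl(v_z^2+Wv^2\bigr)\,d\xi\,dz=\iint\bigl((v_z-wv)^2+(wv^2)_z\bigr)\,d\xi\,dz\ge\sigma B(v).
\]
Conversely, suppose that $E(v)\ge\sigma B(v)$ for all $v$. Taking $v=a(z)\xi_1$ shows that
\[
\tau:=\inf_{a\in H^1(z_-,z_+)}\frac{\int_{z_-}^{z_+}(a'^2+Wa^2)\,dz}{m_+a(z_+)^2+m_-a(z_-)^2}\ge\sigma.
\]
The numerator is the square of a Hilbert norm on $H^1$ and the denominator has rank two, so the infimum is attained. Replacing $a$ by $|a|$, we obtain a minimizer $a\ge0$. It is smooth and satisfies $a''=Wa$ and $a'(z_\pm)=\pm\tau m_\pm a(z_\pm)$. At a zero of $a$, whether interior or at an endpoint, $a'$ would vanish too, forcing $a\equiv0$. Hence $a>0$, and $w=a'/a$ satisfies (ii).
\end{proof}

\section{Geometry of the Critical \texorpdfstring{$n$}{n}-Catenoid}\label{sec:catenoid}

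\subsection{Construction and First Steklov Eigenvalue}

Let $R$ be the maximal solution of $R''=(n-1)R^{2n-3}$ with $R(0)=1$ and $R'(0)=0$. It is even and strictly convex, and it has the first integral
\[
1+R'^2=R^{2n-2}.
\]
In particular, $R\to\infty$ at the ends of its interval of definition. Moreover $RR''=(n-1)(1+R'^2)$, which is the minimal hypersurface equation for $(z,\xi)\mapsto(z,R(z)\xi)\in\R^{n+1}$. The induced metric is \eqref{eq:metric} with $r=R$.

The odd function $w_0=R'/R$ solves \eqref{eq:riccati} with $r=R$, and
\begin{equation}\label{eq:w0}
w_0^2=R^{2n-4}-R^{-2}.
\end{equation}
Thus $w_0$ increases from $0$ to $\infty$ for $z\ge0$, and there is a unique $T>0$ with $Tw_0(T)=1$, that is, $TR'(T)=R(T)$. This relation says that the position vector is tangent to the hypersurface at $z=\pm T$. The piece $|z|\le T$ therefore lies in the ball of radius $\sqrt{T^2+R(T)^2}$ and meets its boundary orthogonally. Rescaled to the unit ball, this piece is $\Cat$. We work with the unscaled piece and set
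\[
\mu_*=w_0(T)=\frac1T,\qquad X_*=R(T)^{2n-2},\qquad V_*=\int_{-T}^TR^{2n-2}\,dz.
\]

Give this piece the weight $\rho=1$, and apply Lemma \ref{lem:criterion} with $\sigma=\mu_*R(T)^{1-n}$. Condition (ii) holds with $w=w_0$. Condition (i) holds with equality, so it fails for any larger $\sigma$. Hence $\sigma_1=\sigma$ and $\mu_\pm=\mu_*$, and \eqref{eq:functional} gives
\begin{equation}\label{eq:catvalue}
\bar\sigma_1(\Cat)=2\,\omega^{2/n}\mu_*V_*^{-1/q}.
\end{equation}

\subsection{The Volume}

\begin{lemma}\label{lem:kappa}
Let $\kappa=(1-1/X_*)^{-p}$. Then $nV_*=2\kappa\mu_*^q$ and $1<\kappa<p$.
\end{lemma}

\begin{proof}
Integrating $(z+RR')'=nR^{2n-2}$ and using $R(T)=TR'(T)$, we get $nV_*=2TX_*$. By \eqref{eq:w0}, $\mu_*^{q+1}=\mu_*^{2p}=X_*/\kappa$. Thus $TX_*=\kappa\mu_*^q$, which proves the identity.

Since $R\ge1$, we have $R''\ge n-1$, and so $R'(z)\ge(n-1)z$ for $z\ge0$. Therefore
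\[
1=\bigl[zR'-R\bigr]_0^T=\int_0^TzR''\,dz\le\frac1{n-1}\int_0^TR'R''\,dz=\frac{X_*-1}{2(n-1)},
\]
that is, $X_*\ge2n-1$. Bernoulli's inequality and $p\le2$ now give
\[
1>\frac1\kappa\ge1-\frac p{X_*}\ge1-\frac2{2n-1}>1-\frac1{n-1}=\frac1p.\qedhere
\]
\end{proof}

\section{A Sharp Lower Bound for the Volume}\label{sec:volume}

\subsection{Two Elementary Inequalities}

For $t\in\R$, let $\phi(t)$ be the unique positive solution of
\begin{equation}\label{eq:phi}
\phi^{n-2}-\phi^{-1}=t^2.
\end{equation}
The left side has positive derivative in $\phi$, so $\phi$ is smooth, even and increasing in $|t|$. The definition is chosen so that \eqref{eq:w0} reads $R^2=\phi(w_0)$.

\begin{lemma}\label{lem:pointwise}
Every solution $w$ of \eqref{eq:riccati} satisfies
\[
\phi(w)\,w'\le1+(n-2)\,r^{2n-2},
\]
with equality exactly at the points where $r^2=\phi(w)$.
\end{lemma}

\begin{proof}
The arithmetic--geometric mean inequality gives
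\[
(n-1)\,\phi(w)\,r^{2n-4}\le\phi(w)^{n-1}+(n-2)\,r^{2n-2},
\]
with equality exactly when $r^2=\phi(w)$. Now subtract $w^2\phi(w)=\phi(w)^{n-1}-1$.
\end{proof}

\begin{lemma}\label{lem:tangent}
There is a constant $C=C(n)$ such that, for all $\mu>0$,
\[
\int_{\mu_*}^{\mu}\phi(t)\,dt\ge\frac{\mu^q-\mu_*^q}{q}+C\left(\frac1{\mu_*}-\frac1\mu\right).
\]
\end{lemma}

\begin{proof}
For $t>0$, let $\psi(t)=t^2\phi(t)-t^{2p}$. The quantity $X=\phi(t)^{n-1}>1$ increases with $t$, and \eqref{eq:phi} gives $t^2\phi(t)=X-1$ and $t^{2p}=X(1-1/X)^p$. Hence
\[
\psi(t)+1=\frac{1-(1-1/X)^p}{1/X}.
\]
This is the slope of the chord of the convex function $x\mapsto x^p$ over $[1-1/X,1]$, so $\psi$ is increasing. Consequently, whichever side of $\mu_*$ the point $\mu$ lies on,
\[
\int_{\mu_*}^\mu\bigl(\phi(t)-t^{q-1}\bigr)\,dt=\int_{\mu_*}^\mu\frac{\psi(t)}{t^2}\,dt\ge\psi(\mu_*)\int_{\mu_*}^\mu\frac{dt}{t^2}.
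\]
Take $C=\psi(\mu_*)$.
\end{proof}

\subsection{Comparison with the Catenoid}

\begin{proposition}\label{prop:volume}
Let $(g,\rho)$ be an invariant pair, and let $h=2/(\mu_+^{-1}+\mu_-^{-1})$ be the harmonic mean of $\mu_+$ and $\mu_-$. Then
\begin{equation}\label{eq:volume}
nV\ge\mu_+^q+\mu_-^q+2(\kappa-1)\,h^q.
\end{equation}
\end{proposition}

\begin{proof}
Both sides are multiplied by $\lambda^n$ when $g$ is replaced by $\lambda^2g$. We may thus assume that $h=\mu_*$, that is,
\begin{equation}\label{eq:normalization}
\mu_+^{-1}+\mu_-^{-1}=2\mu_*^{-1}=2T.
\end{equation}
By Lemma \ref{lem:criterion} with $\sigma=\sigma_1$, we have $\ell\le2T$, and \eqref{eq:riccati} has a solution with $w(z_-)\le-\mu_-$ and $w(z_+)\ge\mu_+$. Since $\phi>0$, Lemma \ref{lem:pointwise} yields
\begin{equation}\label{eq:chain}
\int_{-\mu_-}^{\mu_+}\phi(t)\,dt\le\int_{z_-}^{z_+}\phi(w)\,w'\,dz\le\ell+(n-2)V\le2T+(n-2)V.
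\end{equation}
For the catenoid, with $w=w_0$, all three inequalities are equalities:
\begin{equation}\label{eq:chaincat}
\int_{-\mu_*}^{\mu_*}\phi(t)\,dt=2T+(n-2)V_*.
\end{equation}
Subtract \eqref{eq:chaincat} from \eqref{eq:chain}, use that $\phi$ is even, and apply Lemma \ref{lem:tangent} to $\mu_+$ and to $\mu_-$. The two terms containing $C$ cancel by \eqref{eq:normalization}, which leaves
\[
(n-2)(V-V_*)\ge\sum_\pm\int_{\mu_*}^{\mu_\pm}\phi(t)\,dt\ge\frac{\mu_+^q+\mu_-^q-2\mu_*^q}{q}.
\]
Multiplying by $q$ and substituting $nV_*=2\kappa\mu_*^q$ gives \eqref{eq:volume}.
\end{proof}

\section{Maximality and Characterization of the Maximizer}\label{sec:max}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{The inequality.} Write $\mu_\pm=\mu(1\pm\varepsilon)$ with $\mu>0$ and $|\varepsilon|<1$, so that $h=\mu(1-\varepsilon^2)$. Let
\[
F(\varepsilon)=\tfrac12\bigl((1+\varepsilon)^q+(1-\varepsilon)^q\bigr).
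\]
We have $q=3$ if $n=3$, and $1<q\le2$ if $n\ge4$. In both cases $x\mapsto x^{q-2}$ is convex on $(0,\infty)$, so $F''\ge q(q-1)=2q(p-1)$. As $F(0)=1$ and $F'(0)=0$, it follows that $F(\varepsilon)\ge1+q(p-1)\varepsilon^2$. Bernoulli's inequality gives $(1-\varepsilon^2)^q\ge1-q\varepsilon^2$. Since $\kappa>1$, Proposition \ref{prop:volume} implies
\[
\frac{nV}{2\mu^q}\ge F(\varepsilon)+(\kappa-1)(1-\varepsilon^2)^q\ge\kappa+q(p-\kappa)\,\varepsilon^2.
\]
By \eqref{eq:functional}, \eqref{eq:catvalue} and Lemma \ref{lem:kappa}, we conclude that
\begin{equation}\label{eq:final}
\left(\frac{\bar\sigma_1(\Cat)}{\bar\sigma_1(\Omega,g,\rho)}\right)^{q}=\frac{nV}{2\kappa\mu^q}\ge1+\frac{q(p-\kappa)}{\kappa}\,\varepsilon^2\ge1.
\end{equation}

\emph{The case of equality.} The catenoid with constant weight is itself a smooth invariant pair, so equality is attained by it and by its rescalings. Conversely, suppose that equality holds. Since $\kappa<p$, \eqref{eq:final} forces $\varepsilon=0$. Rescale $g$ so that $\mu_+=\mu_-=\mu_*$. Then \eqref{eq:final} gives $V=V_*$, so by \eqref{eq:chaincat} the two ends of \eqref{eq:chain} coincide. Its three inequalities are therefore equalities, which means that
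\[
w(z_\pm)=\pm\mu_*,\qquad r^2\equiv\phi(w),\qquad \ell=2T.
\]
Translate $z$ so that $z_\pm=\pm T$. By \eqref{eq:riccati}, both $w$ and $w_0$ solve the initial value problem
\[
y'=(n-1)\,\phi(y)^{n-2}-y^2,\qquad y(-T)=-\mu_*,
\]
whose right side is smooth. Hence $w=w_0$ and $r^2=\phi(w_0)=R^2$, so $g$ is the metric of the catenoid. Finally, $\mu_+=\mu_-$ and $r(T)=r(-T)$ give $\rho_+=\rho_-$.
\end{proof}

\begin{remark}
Inequality \eqref{eq:final} is slightly stronger than the bound in Theorem \ref{thm:main}, since it quantifies the loss caused by unequal boundary masses. Also, \eqref{eq:catvalue} and Lemma \ref{lem:kappa} give the value of the maximum,
\[
\bar\sigma_1(\Cat)=(2\omega)^{\frac2n}\left(\frac n\kappa\right)^{\frac{n-2}n}.
\]
The ball has $\bar\sigma_1(\B^n)=\omega^{2/n}n^{(n-2)/n}$, and $\kappa<p<e^{1/(n-2)}<2^{2/(n-2)}$. We thus recover the inequality $\bar\sigma_1(\Cat)>\bar\sigma_1(\B^n)$ of \cite{Nou}, although our proof does not use it.
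\end{remark}

\end{document}
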